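\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\e}{\varepsilon}

\begin{document}
\title{On Hamiltonian systems with critical Trudinger--Moser exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hamiltonian elliptic systems; Exponential critical hyperbola; Reduction by inversion; Positive solutions; Nonexistence.}
\subjclass[2020]{35J47, 35J30, 35B33, 35B44}

\begin{abstract}
We study the system $-\Delta u=f(v)$, $-\Delta v=g(u)$ in bounded planar domains, where $f$ and $g$ grow like $e^{v^p}$ and $e^{u^q}$. For nonlinearities with power behavior at the origin and power corrections at infinity, we give a necessary and sufficient condition for a positive solution to exist in all domains. It shows that the hyperbola $1/p+1/q=1$ is the true threshold for existence. On this hyperbola we find an effect that the scalar equation does not have: the terms of lowest order can produce a solution without any largeness condition at infinity. When such a condition is needed, we determine its optimal constant.
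\end{abstract}

\maketitle

\section{Introduction}

The planar counterpart of the problem of Brezis and Nirenberg \cite{BN} is
\begin{equation}\label{scalar}
-\Delta u=h(u)e^{u^2}\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^2$ is a bounded smooth domain and $h$ has lower order. Under natural conditions at the origin, Adimurthi \cite{Ad} found a solution when $th(t)$ is unbounded. De Figueiredo, Miyagaki and Ruf \cite{FMR} only required the limit of $th(t)$ to exceed a multiple of $d^{-2}$, where $d$ is the inner radius of $\Omega$; see also \cite{FOR02}. Some condition of this kind is necessary, as was shown for discs in \cite{FR}. In this respect \eqref{scalar} resembles the Brezis--Nirenberg problem in its critical dimension $N=3$.

For Hamiltonian systems in dimension $N\ge3$, criticality is described by the hyperbola of \cite{Mi,vdV}. Lower order perturbations were studied in \cite{HMV}, and on the whole hyperbola by Guimar\~aes and dos Santos \cite{GS}. The latter authors found that even for $N=3$ some parts of the hyperbola are noncritical. Here we consider the planar system
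\begin{equation}\tag{HS}\label{HS}
\left\{\begin{array}{ll}
-\Delta u=f(v),\quad -\Delta v=g(u)&\text{in }\Omega,\\
u,v>0\ \text{ in }\Omega,\quad u=v=0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
with $f(t)\approx e^{t^p}$ and $g(t)\approx e^{t^q}$. Solutions are always classical, in $C^2(\Omega)\cap C^1(\overline\Omega)$.

De Figueiredo, do \'O and Ruf \cite{FOR04} solved \eqref{HS} for $p=q=2$ when both $tf(t)e^{-t^2}$ and $tg(t)e^{-t^2}$ have limits larger than $4/d^2$. Working in Lorentz--Sobolev spaces, Ruf \cite{R06} proposed
\begin{equation}\label{hyp}
\frac1p+\frac1q=1
\end{equation}
as the critical hyperbola and proved existence below it; see also the surveys \cite{R08,FOR11}. Existence results on \eqref{hyp}, in bounded domains or in $\R^2$, were later obtained in \cite{CT,SL,LS} under largeness conditions on the nonlinearities. The curve \eqref{hyp} comes from embedding theorems, and to our knowledge the following questions have remained open.
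\begin{itemize}
\item[a)] Is \eqref{hyp} a threshold for the existence of solutions, or only for the method?
\item[b)] At which points of \eqref{hyp}, and for which lower order terms, is a largeness condition needed?
\item[c)] When it is needed, what is the optimal one?
\end{itemize}
We answer a) and b) in the following class.

\begin{defi}
Let $r,p>0$ and $\sigma\in\R$. We write $f\in\F(r,\sigma,p)$ if $f\in C([0,\infty))\cap C^1((0,\infty))$ is strictly increasing, $f(0)=0$, and for some $\lambda,a>0$
\[
\lim_{t\to0}\frac{f'(t)}{rt^{r-1}}=\lambda,\qquad \lim_{t\to\infty}h(t)=a,\qquad \lim_{t\to\infty}th'(t)=0,
\]
where $h(t)=t^{1-\sigma}e^{-t^p}f(t)$. For $g\in\F(s,\tau,q)$ the corresponding constants are called $\mu$ and $b$.
\end{defi}

An example is $t^r(K+t)^{\sigma-1-r}e^{t^p}$ with $K$ large. Exponents such as $\alpha t^p$ are reduced to $t^p$ by rescaling $u$ and $v$. Let $\K$ be the inverse of the Dirichlet Laplacian, let $\|\K\|_k$ be its operator norm in $L^k(\Omega)$, and set
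\[
\mathcal C_r(\Omega)=\|\K\|_k^{-k}\ \text{ with }k=\frac{r+1}{r},\qquad\qquad \nu=\frac{\sigma}{p^2}+\frac{\tau}{q^2}.
\]
Our main result is the following.

\begin{theorem}\label{main}
Let $f\in\F(r,\sigma,p)$ and $g\in\F(s,\tau,q)$, with $rs\ge1$. The following are equivalent.
\begin{itemize}
\item[(A)] \eqref{HS} has a solution in every bounded smooth domain, subject only to $\lambda^{1/r}\mu<\mathcal C_r(\Omega)$ when $rs=1$.
\item[(B)] \eqref{HS} has a solution in discs of arbitrarily small radius.
\item[(C)] Either $\frac1p+\frac1q>1$, or \eqref{hyp} holds and at least one of the following is true:
\begin{equation}\label{three}
r+1<q,\qquad s+1<p,\qquad \nu>0.
\end{equation}
\end{itemize}
\end{theorem}

For $r=s=1$, the restriction in (A) is the familiar $\lambda\mu<\lambda_1(\Omega)^2$. The inequality $\nu>0$ extends Adimurthi's condition, and it lets one nonlinearity compensate for the other. The first two inequalities in \eqref{three} have no scalar analogue. If $rs=1$, then $\frac1{r+1}+\frac1{s+1}=1$, so one of them holds unless $(r,s)=(q-1,p-1)$. Thus, in the language of \cite{GS}, \emph{for nonlinearities that are linear at the origin, every point of \eqref{hyp} except $(2,2)$ is noncritical}.

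The existence part needs much less regularity. We assume:
\begin{itemize}
\item[(h1)] $f,g\in C([0,\infty))\cap C^1((0,\infty))$ are strictly increasing, vanish at $0$, and $t^{-p}\log f(t)\to1$, $t^{-q}\log g(t)\to1$ as $t\to\infty$.
\item[(h2)] There are $\rho,\lambda,\mu,\delta>0$ such that $f(t)\le\lambda t^\rho$ and $g(t)\le\mu t^{1/\rho}$ on $[0,\delta]$, and $\lambda^{1/\rho}\mu<\mathcal C_\rho(\Omega)$.
\end{itemize}
Since $\|\K\|_k=\|\K\|_{k/(k-1)}$, condition (h2) is symmetric in $f$ and $g$.

Let $\mathcal G$ be the Green function of $\Omega$. The harmonic radius $R(x_0)$ is defined by $4\pi\mathcal G(x,x_0)=\log(R(x_0)^2/|x-x_0|^2)+o(1)$ as $x\to x_0$. Put $R_\Omega=\sup_\Omega R$. Then $R_\Omega\ge d$, with equality for discs. For $(p,q)$ on \eqref{hyp} and probability densities $\phi,\psi$ on $\R$, define
\[
\J(\phi,\psi)=\frac1p\int\phi\log\phi+\frac1q\int\psi\log\psi+\iint\Big(\frac xp+\frac yq-\min\{x,y\}\Big)\phi(x)\psi(y)\,dx\,dy
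\]
and $\Lambda_p=4\exp(\inf\J-1)$. The infimum is taken over \emph{admissible} densities: bounded, compactly supported, and bounded away from zero on the set where they are positive. Lemma \ref{Lambda} shows that $0<\Lambda_p\le 4/e^2=\Lambda_2$.

\begin{theorem}\label{exist}
Assume {\rm(h1)} and {\rm(h2)}. If $\frac1p+\frac1q>1$, then \eqref{HS} has a solution. If \eqref{hyp} holds, then \eqref{HS} has a solution in each of the following cases.
\begin{itemize}
\item[(i)] $\liminf_{t\to0}g(t)/t^s>0$ for some $0<s<p-1$ and, with $\gamma=1-\frac{s+1}{p}$,
\[
\log f(t)\ge t^p-o(t^{p\gamma}),\qquad \log g(t)\ge t^q-o(t^{q\gamma})\qquad\text{as }t\to\infty;
\]
or the same holds with $(f,p)$ and $(g,q)$ exchanged.
\item[(ii)] For some $\sigma,\tau$ with $\nu=0$, the limits $a=\liminf_{t\to\infty}t^{1-\sigma}e^{-t^p}f(t)$ and $b=\liminf_{t\to\infty}t^{1-\tau}e^{-t^q}g(t)$ lie in $(0,\infty]$ and
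\begin{equation}\label{sharp}
a^{1/p}b^{1/q}>\Lambda_p/R_\Omega^2 .
\end{equation}
\end{itemize}
\end{theorem}

For $p=q=2$ and $\sigma=\tau=0$, the two conditions $a,b>4/d^2$ of \cite{FOR04} are replaced by $\sqrt{ab}>4/(eR_\Omega)^2$. We need no Ambrosetti--Rabinowitz condition but, unlike \cite{FOR04}, we do need monotonicity. The next result completes the answer to c): the constant $\Lambda_p$ cannot be lowered, at any point of the hyperbola.

\begin{theorem}\label{optimal}
Assume \eqref{hyp}, and let $f\in\F(r,\sigma,p)$ and $g\in\F(s,\tau,q)$ with $r\ge q-1$, $s\ge p-1$ and $\nu=0$. Suppose that $a^{1/p}b^{1/q}<\Lambda_p/R^2$. Then, for all large $n$, the system with nonlinearities $\frac{t}{t+n}f(t)$ and $\frac t{t+n}g(t)$ has no solution in the disc $B_R$. These nonlinearities satisfy {\rm(h1)} and {\rm(h2)} and have the same limits $a$ and $b$.
\end{theorem}

\noindent\textbf{Open problems.}
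\begin{enumerate}
\item To extend the nonexistence results from discs to convex domains.
\item To decide what happens when equality holds in \eqref{sharp}.
\end{enumerate}

Our existence proof rests on the idea of \cite{GS}. The reduction by inversion, which goes back to Lions \cite{Li}, is applied to the entire nonlinearity, although it is not a power. The mountain pass level is then lowered by integrating over rings on which the lower order terms are felt. This avoids Lorentz spaces and strongly indefinite functionals. The harmonic radius enters as in Flucher's extension \cite{Fl} of the theorem of Carleson and Chang \cite{CC}; test functions of Carleson--Chang type were used for \eqref{scalar} in \cite{FOR02}. The nonexistence proof starts from the Emden--Fowler variable and an energy inequality, as Atkinson and Peletier \cite{AP} did for one equation. It leads to a Liouville system, whose free energy is $\J$; compare \cite{CSW}.

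The paper is arranged as follows. Section \ref{sec:var} sets up the variational problem and states the bound for the mountain pass level. Section \ref{sec:comp} proves compactness below the level $4\pi$, and Theorem \ref{exist}. Section \ref{sec:non} treats discs and proves Theorems \ref{main} and \ref{optimal}. The technical estimates are collected in Section \ref{app}.

\section{Variational approach and Mountain Pass geometry}\label{sec:var}

In this section and the next we assume (h1) and (h2). We write $|\cdot|_k$ for the norm of $L^k(\Omega)$. Extend $f$ to $\R$ as an odd function and $g$ by zero, and let $F,G$ be the primitives vanishing at $0$. With $\overline F(t)=\int_0^tf^{-1}$, consider
\[
I(u)=\int_\Omega\overline F(\Delta u)\,dx-\int_\Omega G(u)\,dx .
\]
The function $\overline F$ has almost linear growth, so the natural space for $I$ is not reflexive. We therefore truncate. For $t\ge0$ let
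\[
f_n(t)=\min\{f(t),(2+t)^n\},\qquad g_n(t)=\min\{g(t),(2+t)^n\},
\]
extended as above, and define $F_n,G_n,\overline F_n,I_n$ accordingly. On each bounded set, $f_n=f$ and $g_n=g$ for large $n$. For fixed $n$, both equal $(2+t)^n$ for large $t$. By Lemma \ref{AR}, for every $\e>0$ there is $M_\e$ such that
\begin{equation}\label{ar}
F_n(t)\le\e tf_n(t),\qquad G_n(t)\le\e tg_n(t)\qquad\text{for }t,n\ge M_\e .
\end{equation}
We also use the identity
\begin{equation}\label{young}
\overline F_n(f_n(z))=zf_n(z)-F_n(z).
\end{equation}

Let $\mathcal U$ be the set of functions $U=\K w$ with $0\le w\in L^\infty(\Omega)$ and $I(U)<0$. It contains $t\K1$ for large $t$. Set
\[
c=\inf_{U\in\mathcal U}\ \max_{0\le t\le1}I(tU).
\]

\begin{prop}\label{MP}
Let $c'>c$. For all large $n$ there are bounded positive functions $u_n=\K f_n(v_n)$ and $v_n=\K g_n(u_n)$ such that $D_n:=\int v_nf_n(v_n)=\int u_ng_n(u_n)$ satisfies
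\begin{equation}\label{level}
D_n-\int_\Omega F_n(v_n)-\int_\Omega G_n(u_n)\le c' .
\end{equation}
\end{prop}

\begin{proof}
Choose $U\in\mathcal U$ with $\max_{[0,1]}I(tU)\le c'$. Fix $n\ge M_{1/4}$ so large that $I_n(tU)=I(tU)$ for $t\in[0,1]$. Let $m=(n+1)/n$ and $E=W^{2,m}(\Omega)\cap W_0^{1,m}(\Omega)$, with norm $\|u\|=|\Delta u|_m$. The embedding $E\subset C(\overline\Omega)$ is compact and $I_n\in C^1(E,\R)$. With $v=f_n^{-1}(-\Delta u)\in L^{n+1}(\Omega)$, we have
\begin{equation}\label{der}
I_n'(u)\varphi=\int_\Omega\big(v-\K g_n(u)\big)(-\Delta\varphi),\qquad\varphi\in E.
\end{equation}

\smallskip\noindent\textbf{Step 1.} Geometry. Let $k=(\rho+1)/\rho$. By (h2) and $f_n\le f$,
\[
\overline F_n(t)\ge\tfrac1k\lambda^{-1/\rho}|t|^k\ \text{ for }|t|\le f(\delta),\qquad \overline F_n(t)\ge c_1(|t|+|t|^m)\ \text{ for }|t|>f(\delta).
\]
Write $-\Delta u=w_1+w_2$, where $w_1$ is the part on which $|\Delta u|\le f(\delta)$. Since $\K$ maps $L^1$ boundedly into $L^k$,
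\[
|u|_k^k\le(1+\e)\,\mathcal C_\rho(\Omega)^{-1}|w_1|_k^k+C_\e|w_2|_1^k .
\]
If $\|u\|$ is small, then $G_n(u)\le\frac\mu k|u|^k$ and $|w_2|_1$ is small. As $k>1$ and $\lambda^{1/\rho}\mu<\mathcal C_\rho(\Omega)$, we obtain
\[
I_n(u)\ge c_2\big(|w_1|_k^k+|w_2|_m^m\big),\qquad c_2>0 .
\]
Because $|w_1|\le f(\delta)$, a lower bound for $|w_1|_m$ gives one for $|w_1|_k$. Hence $I_n\ge0$ on a small ball, and $I_n$ has a positive infimum on its boundary. The function $U$ lies outside this ball.

\smallskip\noindent\textbf{Step 2.} The Palais--Smale condition. By \eqref{ar} and \eqref{young},
\[
I_n(u)-\tfrac12I_n'(u)u\ge\tfrac14\int_\Omega vf_n(v)-C\ge c_3\|u\|^m-C .
\]
So a Palais--Smale sequence $(u^j)$ is bounded, and a subsequence converges uniformly. By \eqref{der}, $v^j=f_n^{-1}(-\Delta u^j)$ converges in $L^{n+1}$. Then $-\Delta u^j=f_n(v^j)$ converges in $L^m$.

\smallskip
The Mountain Pass theorem \cite{AR} gives a critical point $u_n$ with $0<I_n(u_n)\le c'$. By \eqref{der}, $v_n=f_n^{-1}(-\Delta u_n)$ equals $\K g_n(u_n)\ge0$. Hence both functions are bounded and positive. The two expressions for $D_n$ agree because $\K$ is symmetric, and \eqref{level} follows from \eqref{young}.
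\end{proof}

\begin{prop}\label{upper}
Assume \eqref{hyp}. Under the first alternative of {\rm(i)}, or under {\rm(ii)}, in Theorem \ref{exist}, we have $c<4\pi$.
\end{prop}

The proof is given in Section \ref{app:level}.

\section{Compactness below the critical level}\label{sec:comp}

The aim of this section is the following.

\begin{prop}\label{comp}
Let $P,Q>1$ satisfy $\frac1P+\frac1Q=1$. Suppose that $f(t)\le C_0e^{\kappa t^P}$ and $g(t)\le C_0e^{\kappa t^Q}$ for $t\ge0$. If $c<4\pi/\kappa$, then \eqref{HS} has a solution.
\end{prop}

Let $h^*$ denote the decreasing rearrangement of $h$, and let $L(y)=\log(|\Omega|/y)$. Talenti's theorem \cite{Ta}, extended to $0\le h\in L^1(\Omega)$ by monotone convergence, states that
\begin{equation}\label{talenti}
(\K h)^*(y)\le\frac1{4\pi}\int_y^{|\Omega|}\frac1z\int_0^zh^*(y')\,dy'\,dz=\frac1{4\pi}\int_0^{|\Omega|}h^*(y')\min\{L(y),L(y')\}\,dy' .
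\end{equation}

\begin{lem}\label{key}
For each $\e>0$ there is $C_\e$ such that, whenever $w\ge0$ and $0\le h\le C_0e^{\kappa w^Q}$,
\[
(\K h)^*(y)\le\frac{L(y)^{1/P}}{4\pi}\Big((1+\e)\kappa^{1/Q}\int_\Omega hw+C_\e\int_\Omega h+\e\Big).
\]
\end{lem}

\begin{proof}
In \eqref{talenti} use $\min\{L(y),L(y')\}\le L(y)^{1/P}L(y')^{1/Q}$. It remains to estimate $\int h^*L^{1/Q}$. Let $\theta=(1+\e)^{-Q}$ and choose $\eta>0$ with $\eta\int e^{\theta L}L^{1/Q}\le\e$. The set $\{h^*\le\eta e^{\theta L}\}$ contributes at most $\e$. On its complement, $L^{1/Q}\le(1+\e)(\log^+(h^*/\eta))^{1/Q}$. Finally, by equimeasurability,
\[
\int h^*\Big(\log^+\frac{h^*}\eta\Big)^{1/Q}=\int_\Omega h\Big(\log^+\frac{h}\eta\Big)^{1/Q}\le\kappa^{1/Q}\int_\Omega hw+\Big(\log^+\frac{C_0}\eta\Big)^{1/Q}\int_\Omega h.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{comp}}]
Fix $c'\in(c,4\pi/\kappa)$ and take $(u_n,v_n)$ from Proposition \ref{MP}. By \eqref{level} and \eqref{ar} with $\e=1/4$, the sequence $(D_n)$ is bounded. As in \cite{FMR}, the bound $\int_{\{v_n>M\}}f_n(v_n)\le D_n/M$ shows that $(f_n(v_n))$ is bounded in $L^1$ and equi-integrable. The same holds for $(g_n(u_n))$. Since $\K$ is compact in $L^1$, a subsequence satisfies $u_n\to u$ and $v_n\to v$ in $L^1$ and a.e. By Vitali's theorem, $f_n(v_n)\to f(v)$ and $g_n(u_n)\to g(u)$ in $L^1$. Thus $u=\K f(v)$ and $v=\K g(u)$, and $ug(u)\in L^1$ by Fatou's lemma.

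\smallskip\noindent\textbf{Step 1.} The limit is bounded. Write $v=\K(g(u)1_{\{u\le M\}})+z$, where the first term is bounded. Given $\e'>0$, Lemma \ref{key} yields $z^*\le\e'L^{1/P}$ for large $M$. With $\e'$ small, this gives $f(v)\in L^2$. Hence $u$ is bounded, and then so is $v$. By elliptic regularity and the positivity of $\mathcal G$, either $(u,v)$ is a solution of \eqref{HS} or $u=v=0$.

\smallskip\noindent\textbf{Step 2.} The limit is not zero. Suppose it is. Then $f_n(v_n)\to0$ in $L^1$. By \eqref{ar},
\[
\int_\Omega F_n(v_n)\le\e D_n+M_\e\int_\Omega f_n(v_n)\qquad\text{for large }n,
\]
so $\int F_n(v_n)\to0$. Likewise $\int G_n(u_n)\to0$. Thus $\limsup D_n\le c'<4\pi/\kappa$.

Apply Lemma \ref{key} to $h=g_n(u_n)$ and $w=u_n$. There is $\theta<1$ such that $\kappa(v_n^*)^P\le\theta L$ for large $n$, and therefore $f_n(v_n^*(y))\le C_0(|\Omega|/y)^\theta$. By interpolation, $f_n(v_n)\to0$ in $L^{k_0}$ for some $k_0>1$. So $u_n\to0$ uniformly, and then $v_n\to0$ uniformly. For large $n$, (h2) now gives, with $k=(\rho+1)/\rho$,
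\[
\mathcal C_\rho(\Omega)|u_n|_k^k\le\int_\Omega f_n(v_n)^k\le\lambda^{1/\rho}D_n\le\lambda^{1/\rho}\mu|u_n|_k^k .
\]
This contradicts $\lambda^{1/\rho}\mu<\mathcal C_\rho(\Omega)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{exist}}]
If $\frac1p+\frac1q>1$, choose conjugate exponents $P>p$ and $Q>q$. The growth assumption of Proposition \ref{comp} then holds for every $\kappa>0$, and we take $\kappa$ small. If \eqref{hyp} holds, exchange the two equations if necessary, so that Proposition \ref{upper} gives $c<4\pi$. Then apply Proposition \ref{comp} with $(P,Q)=(p,q)$ and $\kappa>1$ close to $1$.
\end{proof}

\section{Nonexistence in discs}\label{sec:non}

Throughout this section $f\in\F(r,\sigma,p)$, $g\in\F(s,\tau,q)$ and $rs\ge1$. We first reduce to radial solutions by the moving plane method \cite{Tr,BeN}. The proof is included because $f$ or $g$ may fail to be Lipschitz at $0$.

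\begin{lem}\label{radial}
Every solution of \eqref{HS} in $B_R$ is radial.
\end{lem}

\begin{proof}
For $0<h<R$ let $\Sigma=\{x\in B_R:x_1>h\}$. Let $u^h,v^h$ be the reflections of $u,v$ across $\{x_1=h\}$, and put $w=u-u^h$, $z=v-v^h$. By Hopf's lemma, $v^h\ge c_1\operatorname{dist}(\cdot,\partial\Sigma)$ in $\Sigma$, with $c_1$ independent of $h$. Since $tf'(t)$ is bounded on bounded sets,
\[
-\Delta w\le Cz^+/v^h\le Cz^+/\operatorname{dist}(\cdot,\partial\Sigma).
\]
Test with $w^+\in H^1_0(\Sigma)$. Hardy's inequality in the convex set $\Sigma$ and the Faber--Krahn inequality give
\[
|\nabla w^+|_2\le C|\{w>0\}|^{1/2}|\nabla z^+|_2,
\]
and the same holds with $w$ and $z$ exchanged. Hence $w,z\le0$ as soon as $\{w>0\}$ and $\{z>0\}$ have small measure. This is the case for $h$ near $R$.

If $w,z\le0$ for some $h>0$, both are subharmonic and not identically zero, hence negative in $\Sigma$. The measure condition then holds for all nearby $h$. So the plane can be moved to $h=0$, and this works in every direction.
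\end{proof}

In the variable $t=\log(R^2/|x|^2)$, a radial solution in $B_R$ is a bounded positive solution of
\begin{equation}\label{ode}
\left\{\begin{array}{l}
-u''=e^{-t}\chi(v)f(v),\quad -v''=e^{-t}\chi(u)g(u)\quad\text{for }t>0,\\
u(0)=v(0)=0,\quad u'(\infty)=v'(\infty)=0,
\end{array}\right.
\end{equation}
with $\chi\equiv R^2/4$. To prove both nonexistence results at once, we allow functions $\chi=\chi_n\in C^1((0,\infty))$ such that
\begin{equation}\label{chi}
0<\chi_n\le\bar\chi,\qquad 0\le z\chi_n'(z)\le\chi_n(z),\qquad\chi_n(1)\to0,
\end{equation}
where $\bar\chi$ is a constant.

\begin{prop}\label{blow}
Let $\frac1p+\frac1q\le1$ and assume \eqref{chi}. Suppose that \eqref{ode} with $\chi=\chi_n$ has a bounded positive solution for every $n$. Then \eqref{hyp} holds. If, in addition, $r\ge q-1$, $s\ge p-1$ and $\nu\le0$, then
\[
\nu=0\qquad\text{and}\qquad\Lambda_p\le4\bar\chi\,a^{1/p}b^{1/q}.
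\]
\end{prop}

The proof takes two lemmas. Note that $p,q>1$. We mostly omit the index $n$, pass to subsequences freely, and write $x_n\sim y_n$ if $x_n/y_n\to1$. Each statement has a twin in which the two equations are exchanged.

Put $A=-u''$, $B=-v''$ and $T=-\log\chi_n(1)\to\infty$. The functions $u,v$ are increasing and concave, and $e^tA$ is increasing. Hence
\begin{equation}\label{rep}
u'(t)=\int_t^\infty A\ge A(t),\qquad u(t)=\int_0^\infty\min\{t,y\}A(y)\,dy .
\end{equation}
By \eqref{chi}, $\chi_n(z)\le e^{-T}\max\{1,z\}$ for all $z$, and $\chi_n(z)\ge e^{-T}$ for $z\ge1$. Consequently, for $0<\delta<1$,
\begin{equation}\label{small}
v(t)^p\le(1-\delta)(t+T)\quad\Longrightarrow\quad A(t)\le C_\delta\min\{1,v(t)^r\}\,e^{-\delta(t+T)/2}.
\end{equation}
Let $\tilde F,\tilde G$ be the primitives of $\chi_nf,\chi_ng$ vanishing at $0$. Then $\tilde F\le\chi_nF$, $\tilde G\le\chi_nG$ and $(u'v')'=-e^{-t}(\tilde F(v)+\tilde G(u))'$. Integrating by parts over $(t,\infty)$ and dropping the boundary term, we obtain
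\begin{equation}\label{poho}
u'(t)v'(t)\le\int_t^\infty\Big(A\,\frac{F(v)}{f(v)}+B\,\frac{G(u)}{g(u)}\Big).
\end{equation}

The first lemma locates the outermost region where the exponentials become active.

\begin{lem}\label{first}
Equality \eqref{hyp} holds. Moreover, there are $t_*=t_{*,n}$ and a constant $x_0>1$ such that, with $\ell_0=x_0t_*$, we have $T=o(\ell_0)$ and:
\begin{itemize}
\item[(a)] $u^q,v^p\le(t+T)/2$ on $[0,t_*]$;
\item[(b)] $\ell_0^{-1/q}u(\ell_0x)\to x$ and $\ell_0^{-1/p}v(\ell_0x)\to x$, locally uniformly in $(0,1]$;
\item[(c)] $\ell_0^{1/p}u'(\ell_0x)\to1$ and $\ell_0^{1/q}v'(\ell_0x)\to1$ for $0<x<1$, whereas the sum of these two quantities has upper limit at most $1$ for $x>1$.
\end{itemize}
\end{lem}

\begin{proof}
\textbf{Step 1.} A pointwise bound. By concavity and \eqref{rep}, $u(1)\ge u'(1)\ge A(1)$. Hence
\[
u'(0)\le u'(1)+eA(1)\le(1+e)u(1).
\]
Let $M=\max\{u(1),v(1)\}$. If $M=v(1)\ge1$, then $e^{-T}f(M)\le eA(1)\le eM$, so $M^p\le2T$ for large $n$. With the twin statement, this gives $M=o(T)$, and so $u'(0),v'(0)\le T$. Then $A\le T$ everywhere, so $f(v)\le Te^{t+T}$ wherever $v\ge1$. Therefore, uniformly in $t$,
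\begin{equation}\label{obst}
v^p\le(1+o(1))(t+T),\qquad u^q\le(1+o(1))(t+T).
\end{equation}

\smallskip\noindent\textbf{Step 2.} Rescaling. Let $t_*>0$ be the first time at which $\max\{u^q,v^p\}=(t+T)/2$. Such a time exists for large $n$. Otherwise, \eqref{rep} and \eqref{small} would give
\[
u(\infty)\le o(1)\min\{1,v(\infty)^r\},\qquad v(\infty)\le o(1)\min\{1,u(\infty)^s\},
\]
which is impossible since $rs\ge1$. Thus (a) holds.

Set $S=t_*+T$, $U_n(x)=S^{-1/q}u(t_*x)$ and $V_n(x)=S^{-1/p}v(t_*x)$. These functions are concave, increasing, and bounded by $\max\{1,x\}$. So they converge locally uniformly in $(0,\infty)$ to functions $U,V$. We may assume that $t_*/S\to\theta\in[0,1]$, and we put $\omega(x)=1-\theta+\theta x$. The limits have three properties.
\begin{itemize}
\item By \eqref{obst} and (a), $U^q,V^p\le\omega$ everywhere and $U^q,V^p\le\omega/2$ on $(0,1]$. Also $\max\{U(1)^q,V(1)^p\}=1/2$.
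\item $U$ is affine near each point where $V^p<\omega$, because $|U_n''|\le S^2A\to0$ there by \eqref{small}.
\item $U(0+)=0$. If $\theta=1$, this follows from $U^q\le\omega$. If $\theta<1$, then $T\sim(1-\theta)S$, so $U_n''\to0$ uniformly on $[0,1]$ by \eqref{small}.
\end{itemize}
Hence $U$ and $V$ are linear, and not both zero, up to the first point $x_0>1$ at which $\max\{U^q,V^p\}=\omega$. This point is finite because $p,q>1$. If $V(x_0)^p<\omega(x_0)$, then $U$ would stay linear beyond $x_0$. Since $x^q/\omega(x)$ is strictly increasing, this would contradict $U^q\le\omega$. With the twin argument, we conclude that
\[
U(x_0)^q=V(x_0)^p=\omega(x_0).
\]

\smallskip\noindent\textbf{Step 3.} The hyperbola. Let $0<x<x_0$ and $t=t_*x$. By concavity, $U_n'(x)\to U'(x)$ and $V_n'(x)\to V'(x)$. Thus $tu'(t)\sim u(t)\to\infty$ and $tv'(t)\sim v(t)\to\infty$. By \eqref{poho} and Lemma \ref{ratio},
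\[
1\le(1+o(1))\Big(\frac1{pv^{p-1}v'}+\frac1{qu^{q-1}u'}\Big)(t)\ \longrightarrow\ \frac{\theta x}{pV(x)^p}+\frac{\theta x}{qU(x)^q}.
\]
Letting $x\to x_0$, we get
\[
1\le\Big(\frac1p+\frac1q\Big)\frac{\theta x_0}{1-\theta+\theta x_0}.
\]
This forces \eqref{hyp} and $\theta=1$. Hence $T=o(\ell_0)$, and (b) and the first part of (c) follow. For $x>1$, concavity, (b) and \eqref{obst} give
\[
\ell_0^{1/p}u'(\ell_0x)\le\frac{x^{1/q}-1}{x-1}+o(1)\le\frac1q+o(1).
\]
Adding the twin inequality completes (c).
\end{proof}

From now on assume that $r\ge q-1$ and $s\ge p-1$. Put
\[
\alpha=u'(t_*)\sim\ell_0^{-1/p},\qquad\beta=v'(t_*)\sim\ell_0^{-1/q},\qquad\delta_0=\tfrac12\min\{1/p,1/q\}.
\]
Define $\ell>t_*$ by $u'(\ell)/\alpha+v'(\ell)/\beta=2-\delta_0$. By (c), $\ell\sim\ell_0$. For $x>t_*-\ell$ set
\[
\phi_n(x)=A(\ell+x)/\alpha,\qquad\psi_n(x)=B(\ell+x)/\beta,
\]
and extend these functions by zero. By \eqref{rep}, they are probability densities bounded by $1$. Let
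\[
\xi_n(x)=\int\min\{x,y\}\phi_n(y)\,dy,\qquad\eta_n(x)=\int\min\{x,y\}\psi_n(y)\,dy .
\]

\begin{lem}\label{second}
Uniformly for $x\ge t_*-\ell$,
\begin{equation}\label{expand}
u(\ell+x)=\alpha\big(\ell+\xi_n(x)+o(1)\big),\qquad v(\ell+x)=\beta\big(\ell+\eta_n(x)+o(1)\big).
\end{equation}
There is $c_0>0$ such that $\phi_n,\psi_n\le e^{c_0x}$ for $x\le0$. Locally uniformly, $(\phi_n,\psi_n,\xi_n,\eta_n)\to(\phi,\psi,\xi,\eta)$, where $\phi,\psi$ are exponentially decaying probability densities and, for some $c_1,c_2>0$,
\begin{equation}\label{liouville}
\begin{gathered}
\xi(x)=\int\min\{x,y\}\phi(y)\,dy,\qquad\eta(x)=\int\min\{x,y\}\psi(y)\,dy,\\
\phi=c_1e^{p\eta-x},\qquad\psi=c_2e^{q\xi-x}.
\end{gathered}
\end{equation}
\end{lem}

\begin{proof}
\textbf{Step 1.} The interval $[0,t_*]$. Here we use $r\ge q-1$ and $s\ge p-1$. Since $v\le v'(0)t$, property (a) and \eqref{small} give
\begin{equation}\label{outer}
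\int_0^{t_*}(1+t)A\,dt\le Ce^{-T/4}v'(0)^{q-1}.
\end{equation}
Thus $u'(0)\le\alpha+o(v'(0)^{q-1})$ and, in the same way, $v'(0)\le\beta+o(u'(0)^{p-1})$. Now $(p-1)(q-1)=1$ and $\beta^{q-1}\sim\alpha$. Inserting one inequality into the other gives $u'(0)\sim\alpha$ and $v'(0)\sim\beta$. So \eqref{outer} is $o(\alpha)$, and \eqref{expand} follows from \eqref{rep}.

\smallskip\noindent\textbf{Step 2.} The left tails. By Lemma \ref{ratio} and \eqref{chi}, uniformly for $t\ge t_*$,
\begin{equation}\label{logder}
(\log A)'=-1+(1+o(1))\,pv^{p-1}v'.
\end{equation}
On $[t_*,\ell]$ we have $v'\ge(1-\delta_0)\beta$, and $p(1-\delta_0)>1$. By (b), there is therefore a small $\e>0$ such that $(\log A)'\ge\e$ on $[(1-\e)\ell,\ell]$. Since $\phi_n(0)\le1$, this gives $\phi_n(x)\le e^{\e x}$ for $-\e\ell\le x\le0$. On $[t_*,(1-\e)\ell]$, property (b) and \eqref{small} give $A/\alpha\le e^{-\e'\ell}$ for some $\e'>0$. These two bounds prove the tail estimate.

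\smallskip\noindent\textbf{Step 3.} The limit. We have
\[
\xi_n(x)=x-\int_{-\infty}^x(x-y)\phi_n(y)\,dy,\qquad 0\le\xi_n'\le1,\qquad|\xi_n''|\le1 .
\]
By Step 2, $\xi_n(x)-x$ is bounded for $x\le0$, uniformly in $n$. Hence $\xi_n\to\xi$ and $\eta_n\to\eta$ in $C^1_{loc}$. By \eqref{expand} and \eqref{logder}, $(\log\phi_n)'\to p\eta'-1$ locally uniformly. So $\phi_n\to\phi=c_1e^{p\eta-x}$ and $\psi_n\to\psi=c_2e^{q\xi-x}$, with $c_1,c_2\ge0$ and $\phi,\psi\le1$. By dominated convergence,
\[
\xi(x)=x-\int_{-\infty}^x(x-y)\phi(y)\,dy,\qquad\int_{-\infty}^0(\phi+\psi)=\delta_0 .
\]
If $c_1=0$, then $c_2>0$ and $\xi(x)=x$, so $\psi$ is unbounded, a contradiction. Hence $c_1>0$, and likewise $c_2>0$.

It remains to exclude loss of mass at $+\infty$. Let $m_1=\xi'(\infty)=1-\int\phi$ and $m_2=\eta'(\infty)=1-\int\psi$. Both are nonnegative, and $\phi\le1$ forces $m_2\le1/p$. The functions $\phi,\psi$ are Lipschitz and integrable, so they vanish at $\pm\infty$. Integrating the identity
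\[
\Big(\xi'\eta'+\frac\phi p+\frac\psi q\Big)'=-\frac\phi p-\frac\psi q
\]
over $\R$ gives $m_1m_2=m_1/p+m_2/q$. As $m_1m_2\le m_1/p$, we find $m_2=0$, and then $m_1=0$. So $\phi,\psi$ have mass one and \eqref{liouville} holds. Their logarithmic derivatives tend to $-1$ at $+\infty$, which gives the decay.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{blow}}]
The first assertion is in Lemma \ref{first}. For the second, put
\[
X=(\alpha\ell)^q\sim\ell,\qquad Y=(\beta\ell)^p\sim\ell,\qquad M=\int\phi\eta=\int\psi\xi .
\]
We expand \eqref{poho} at $t=t_*$ to order $1/\ell$. By Lemma \ref{ratio} and \eqref{expand}, at $t=\ell+x\ge t_*$,
\[
\frac1\beta\frac{F(v)}{f(v)}=\frac\ell{pY}\Big(1+\frac{\eta_n(x)+o(1)}\ell\Big)^{1-p}\Big(1+\frac{p-\sigma+o(1)}{pv^p}\Big)=:\frac\ell{pY}\Big(1+\frac{e_n(x)}\ell\Big).
\]
Locally uniformly, $e_n\to1-\sigma/p-(p-1)\eta$. Moreover, $v^p/\ell$ is bounded away from zero for $t\ge t_*$, and $\eta_n(x)\ge-C-x^-$. Hence $e_n(x)\le C(1+x^-)$. The densities $\phi_n$ converge in $L^1$, because the limit has mass one, and their left tails are uniformly exponential. Therefore
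\[
\limsup\int\phi_ne_n\le E_1:=1-\frac\sigma p-(p-1)M .
\]
The twin bound is $E_2=1-\tau/q-(q-1)M$, and $E_1/p+E_2/q=1-\nu-M$. Dividing \eqref{poho} by $\alpha\beta$, we obtain
\begin{equation}\label{almost}
1\le\frac\ell{pY}\Big(1+\frac{E_1+o(1)}\ell\Big)+\frac\ell{qX}\Big(1+\frac{E_2+o(1)}\ell\Big).
\end{equation}

Next we bound $X$ and $Y$ from below. We have $v(\ell)^p=Y+p\eta(0)+o(1)$ and $\alpha\sim\ell^{-1/p}$. Thus
\[
c_1e^{p\eta(0)}\sim\phi_n(0)=\frac{e^{-\ell}}\alpha\,\chi_n(v(\ell))f(v(\ell))\le(1+o(1))\,\bar\chi a\,\ell^{\sigma/p}e^{Y-\ell+p\eta(0)} .
\]
Together with the twin estimate, this gives
\[
Y\ge\ell+\log\frac{c_1}{a\bar\chi}-\frac\sigma p\log\ell+o(1),\qquad X\ge\ell+\log\frac{c_2}{b\bar\chi}-\frac\tau q\log\ell+o(1).
\]
Insert these bounds in \eqref{almost}, subtract $1=\frac1p+\frac1q$, and multiply by $\ell$. The result is
\[
\frac{\log c_1}p+\frac{\log c_2}q+M-1\le\log\big(\bar\chi a^{1/p}b^{1/q}\big)+\nu(\log\ell-1)+o(1).
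\]
This rules out $\nu<0$, so $\nu=0$. By \eqref{liouville}, the left-hand side equals $\J(\phi,\psi)-1$. Restricting $\phi,\psi$ to $[-K,K]$, normalizing, and letting $K\to\infty$ shows that $\J(\phi,\psi)\ge\inf\J$. Hence $\Lambda_p\le4\bar\chi a^{1/p}b^{1/q}$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
(C)$\Rightarrow$(A). Condition (h1) is clear. If $rs=1$, then (h2) holds with $\rho=r$ and slightly larger $\lambda,\mu$. If $rs>1$, it holds with any $\rho\in(1/s,r)$ and arbitrarily small constants. Below the hyperbola, Theorem \ref{exist} applies directly. On it, if $s+1<p$ or $r+1<q$, case (i) applies, since $\log f=t^p+O(\log t)$ and $\log g=t^q+O(\log t)$. If $\nu>0$, replace $\sigma$ by $\sigma-p^2\nu$. Then case (ii) applies with $a=\infty$.

(A)$\Rightarrow$(B). By scaling, $\mathcal C_r(B_R)\to\infty$ as $R\to0$.

(B)$\Rightarrow$(C). Suppose that (C) fails and that there are solutions in $B_{R_n}$ with $R_n\to0$. By Lemma \ref{radial}, they solve \eqref{ode} with $\chi_n\equiv R_n^2/4$. For any $\bar\chi>0$, condition \eqref{chi} holds after discarding finitely many $n$. Proposition \ref{blow} first gives \eqref{hyp}, so all three inequalities in \eqref{three} fail. It then gives $\Lambda_p\le4\bar\chi a^{1/p}b^{1/q}$ for every $\bar\chi>0$. This contradicts $\Lambda_p>0$.
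\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{optimal}}]
The modified nonlinearities belong to $\F(r+1,\sigma,p)$ and $\F(s+1,\tau,q)$, with the same $a$ and $b$. They satisfy (h2) because $(r+1)(s+1)>1$. Suppose that there are solutions for infinitely many $n$. They are radial and solve \eqref{ode} with $\chi_n(z)=\frac{R^2}4\frac z{z+n}$, which satisfies \eqref{chi} with $\bar\chi=R^2/4$. Proposition \ref{blow} gives $\Lambda_p\le R^2a^{1/p}b^{1/q}$, contrary to the assumption.
\end{proof}

\section{Appendix}\label{app}

\subsection{Properties of the nonlinearities and of the constant $\Lambda_p$}

\begin{lem}\label{AR}
Under {\rm(h1)}, the inequalities \eqref{ar} hold.
\end{lem}

\begin{proof}
Let $0<\e<1$ and $t'=(1-\e/2)t$. By (h1), $f(t')\le\frac\e2f(t)$ for large $t$. For $t\ge2$ and large $n$, we have $(2+t')^n\le(1-\e/4)^n(2+t)^n\le\frac\e2(2+t)^n$. Hence $f_n(t')\le\frac\e2f_n(t)$, and
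\[
F_n(t)\le tf_n(t')+(t-t')f_n(t)\le\e tf_n(t).
\]
The proof for $g_n$ is the same.
\end{proof}

\begin{lem}\label{ratio}
If $f\in\F(r,\sigma,p)$, then, as $t\to\infty$,
\[
\frac{tf'(t)}{f(t)}=pt^p+\sigma-1+o(1),\qquad\frac{F(t)}{f(t)}=\frac1{pt^{p-1}}\Big(1+\frac{p-\sigma+o(1)}{pt^p}\Big).
\]
\end{lem}

\begin{proof}
The first formula follows from the definition. For $H=f/(pt^{p-1})$, it gives
\[
(F-H)'=\frac{p-\sigma+o(1)}{p}\,t^{-p}f,\qquad(t^{-p}H)'=(1+o(1))\,t^{-p}f .
\]
The second formula follows from l'H\^opital's rule.
\end{proof}

\begin{lem}\label{Lambda}
On the hyperbola \eqref{hyp},
\[
\frac4{e^2}\,\frac{p^{1/p}q^{1/q}}{\max\{p,q\}}\le\Lambda_p\le\frac4{e^2}.
\]
In particular, $\Lambda_2=4/e^2$.
\end{lem}

\begin{proof}
Let $\hat\phi,\hat\psi$ be the distribution functions of $\phi,\psi$, and let $\theta=1/\max\{p,q\}$. The kernel in $\J$ is at least $\theta|x-y|$, and
\[
\iint|x-y|\phi(x)\psi(y)=\int\big(\hat\phi(1-\hat\psi)+\hat\psi(1-\hat\phi)\big)\ge\int\hat\phi(1-\hat\phi)+\int\hat\psi(1-\hat\psi).
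\]
For $k>0$, integrate $\log z\le z-1$, with $z=k\hat\phi(1-\hat\phi)/\phi$, against $\phi$. Since $\int_0^1\log(y(1-y))\,dy=-2$, we get
\[
\int\phi\log\phi+k\int\hat\phi(1-\hat\phi)\ge\log k-1 .
\]
This is the radial form of the logarithmic Hardy--Littlewood--Sobolev inequality \cite{CL}. Taking $k=p\theta$ for $\phi$ and $k=q\theta$ for $\psi$ proves the lower bound.

For the upper bound take $\phi=\psi=e^x/(1+e^x)^2$. Then $\phi=\hat\phi(1-\hat\phi)$, so $\int\phi\log\phi=-2$ and the double integral in $\J$ equals $1$. Thus $\J=-1$, and truncation gives admissible densities with $\J\to-1$.
\end{proof}

\subsection{Estimate of the Mountain Pass level}\label{app:level}

Fix $x_0\in\Omega$ and an admissible density $\phi$, and write $R=R(x_0)$. For $y\in\R^2$ put $x=\log|y|^{-2}$, so that $dy=\pi e^{-x}dx$ on radial functions. Then $\Phi(y)=\pi^{-1}e^x\phi(x)$ is a bounded, compactly supported probability density on $\R^2$. For small $\e>0$ let
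\[
\ell=\log\e^{-2},\qquad\Phi_\e=\e^{-2}\Phi\Big(\frac{\cdot-x_0}\e\Big),\qquad U=4\pi\K\Phi_\e .
\]
By Newton's theorem, uniformly for bounded $y$,
\begin{equation}\label{Uin}
U(x_0+\e y)=\ell+\log R^2+\xi(x)+o(1),\qquad\xi(x)=\int\min\{x,x'\}\phi(x')\,dx' .
\end{equation}
Also, $U\to4\pi\mathcal G(\cdot,x_0)$ locally uniformly in $\Omega\setminus\{x_0\}$. Write
\[
I(tU)=J(t)-\int_\Omega G(tU),\qquad J(t)=\int_\Omega\overline F(4\pi t\Phi_\e).
\]
The function $J$ is increasing. Let $\Xi(Z)=Z^{-1}\int_0^Z(f^{-1})^p$. By H\"older's inequality, $\overline F(Z)\le Z\,\Xi(Z)^{1/p}$, and a second application gives
\begin{equation}\label{Jt}
J(t)\le4\pi t\Big(\int\phi(x)\,\Xi\big(4te^{\ell+x}\phi(x)\big)\,dx\Big)^{1/p}.
\end{equation}

\begin{proof}[\textbf{Proof of Proposition \ref{upper}}]
It suffices to find $\e$ and $t_0$ such that $I(t_0U)<0$ and $I(tU)<4\pi$ for all $t\in[0,t_0]$.

\smallskip\noindent\textbf{Case (i).} Here the gain comes from a ring of fixed size. The assumption on $f$ gives $\Xi(Z)\le f^{-1}(Z)^p\le\log Z+o(\log^\gamma Z)$. Write $t=\ell^{-1/p}(1+z\ell^{\gamma-1})$. By \eqref{Jt}, uniformly for $|z|\le1$,
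\[
J(t)\le4\pi+(4\pi z+o(1))\,\ell^{\gamma-1}.
\]
On a fixed ring around $x_0$, the function $U$ is bounded above and bounded away from zero. The behavior of $g$ at the origin therefore gives, for $|z|\le1$,
\[
\int_\Omega G(tU)\ge c_0\,\ell^{-(s+1)/p}=c_0\,\ell^{\gamma-1},\qquad c_0>0 .
\]
Let $t_0$ correspond to $z_0=\min\{1,c_0/(8\pi)\}$. For small $\e$ we get $I(tU)<4\pi$ when $-1\le z\le z_0$. For smaller $t$, the same follows from $I(tU)\le J(t)$ and the monotonicity of $J$.

By \eqref{Uin}, $(t_0U)^q\ge\ell+z_0\ell^\gamma$ on $B_\e(x_0)$. Since $G(t)\ge t^{1-q}g(t-t^{1-q})$ for $t\ge1$, we have $\log G(t)\ge t^q-o(t^{q\gamma})$. Hence
\[
\int_\Omega G(t_0U)\ge\pi\exp\big((z_0-o(1))\ell^\gamma\big)\to\infty,
\]
and $I(t_0U)<0$ for small $\e$.

\smallskip\noindent\textbf{Case (ii).} Here the gain comes from a ring of size $\e$. Replace $a,b$ by smaller finite numbers for which \eqref{sharp} still holds. Then $f(t)\ge at^{\sigma-1}e^{t^p}$ and $g(t)\ge bt^{\tau-1}e^{t^q}$ for large $t$. Choose $x_0$ and admissible $\phi,\psi$ such that
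\begin{equation}\label{choice}
\J(\phi,\psi)-1+\log\frac4{a^{1/p}b^{1/q}R^2}<0 .
\end{equation}
By (h1), $\log f^{-1}(Z)=\frac1p\log\log Z+o(1)$. Hence
\[
f^{-1}(Z)^p\le\log Z+\tfrac{1-\sigma}p\log\log Z-\log a+o(1).
\]
Averaging over $(0,Z)$, and using l'H\^opital's rule for $G$, we obtain
\[
\Xi(Z)\le\log Z-1+\tfrac{1-\sigma}p\log\log Z-\log a+o(1),\qquad G(t)\ge(1-o(1))\tfrac bq\,t^{\tau-q}e^{t^q}.
\]

Write
\[
t=\ell^{-1/p}\Big(1+\frac\zeta\ell\Big),\qquad\zeta=z-\frac\tau{q^2}\log\ell .
\]
The following estimates are uniform for $|z|\le2\log\ell$. By \eqref{Jt} and $\nu=0$,
\[
\frac\ell{4\pi}\big(J(t)-4\pi\big)\le z+K_1+o(1),\qquad K_1=\frac1p\Big(\int\phi\,(\log\phi+x)\,dx+\log\frac4a-1\Big).
\]
By \eqref{Uin}, $(tU)^q=\ell+q(\zeta+\log R^2+\xi(x))+o(1)$ at the points $x_0+\e y$ with $\psi(x)>0$. Integrating over these points only,
\[
\frac\ell{4\pi}\int_\Omega G(tU)\ge(1-o(1))\frac{K_2}q\,e^{qz},\qquad K_2=\frac b4R^{2q}\int_{\{\psi>0\}}e^{q\xi-x}\,dx .
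\]
For $K>0$, the maximum of $z-\frac Kqe^{qz}$ over $z\in\R$ is $-(1+\log K)/q$. By Jensen's inequality,
\[
\log\int_{\{\psi>0\}}e^{q\xi-x}\,dx\ge\int\psi\,(q\xi-x-\log\psi)\,dx .
\]
Combining these facts,
\[
\frac\ell{4\pi}\big(I(tU)-4\pi\big)\le K_1-\frac{1+\log K_2}q+o(1)\le\J(\phi,\psi)-1+\log\frac4{a^{1/p}b^{1/q}R^2}+o(1).
\]
By \eqref{choice}, $I(tU)<4\pi$ for $|z|\le2\log\ell$ and small $\e$. At $z=-2\log\ell$ we even have $J(t)<4\pi$, so $I(tU)<4\pi$ for all smaller $t$.

Finally, let $t_0$ correspond to $z=2\log\ell$. Then $J(t_0)$ is bounded, while $\int_\Omega G(t_0U)$ is at least a positive multiple of $\ell^{2q-1}$. Hence $I(t_0U)<0$ for small $\e$.
\end{proof}

\end{document}
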